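\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounds for self-similar solutions with product kernel]{A short proof of
the optimal bounds for self-similar solutions to coagulation equations with
product kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Niethammer and Vel\'azquez states that, for coagulation kernels of
product type with homogeneity $2\lambda\in(0,1)$, mass-conserving self-similar
profiles lie between two constant multiples of $x^{-(1+2\lambda)}$ near the
origin. We give a short, self-contained proof in which both bounds come from a
single growth estimate for the mass flux.
\end{abstract}

\maketitle

\section{Introduction}
\label{S.intro}

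In Smoluchowski's model of coagulation, two clusters of sizes $\xi$ and $\eta$
merge at a rate $K(\xi,\eta)$, and the size distribution $f(\xi,t)$ evolves
according to
\begin{equation}\label{coag}
\partial_t f(\xi,t)=\tfrac12\int_0^\xi d\eta\,K(\xi{-}\eta,\eta)f(\xi{-}\eta,t)f(\eta,t)
-f(\xi,t)\int_0^\infty d\eta\,K(\xi,\eta)f(\eta,t)\,.
\end{equation}
This note concerns the behavior of its self-similar solutions at small sizes. We
work with the kernels of \cite{NV}. Thus $K$ is nonnegative, symmetric and of
class $C^1$ on $(0,\infty)^2$, and for some $\lambda\in(0,1/2)$
\begin{equation}\label{K1}
K(Rx,Ry)=R^{2\lambda}K(x,y)\qquad\mbox{for all }R,x,y>0\,.
\end{equation}
Moreover, there are constants $K_0,k_0>0$ with
\begin{equation}\label{K2}
K(x,y)\le K_0\big(x^\alpha y^\beta+x^\beta y^\alpha\big)\,,\qquad
0<\alpha\le\beta<1/2\,,\quad\alpha+\beta=2\lambda\,,
\end{equation}
and
\begin{equation}\label{K3}
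K(x,y)\ge k_0\qquad\mbox{for }x,y\in[1/4,1]\,.
\end{equation}
The model case is the product kernel $x^\alpha y^\beta+x^\beta y^\alpha$.

Self-similar profiles of finite mass were constructed in \cite{EMR,FL1}. How
they behave at the origin depends on whether $\alpha$ vanishes. For the sum
kernel, $\alpha=0$, the singularity is weaker than $x^{-(1+2\lambda)}$, see
\cite{CM,FL2}. For $\alpha>0$ the power $x^{-(1+2\lambda)}$ was predicted in the
physics literature \cite{DE,Le}, and Escobedo and Mischler \cite{EM} confirmed it
for product kernels up to an arbitrarily small loss in the exponent. The bounds
without loss are due to Niethammer and Vel\'azquez \cite{NV}. Finer, oscillatory
asymptotics were later derived formally in \cite{MNV}. Our purpose is to give a
simpler proof of the theorem of \cite{NV}.

To state it, we recall the equation for the profile. Mass-conserving self-similar
solutions have the form $f(\xi,t)=s(t)^{-2}g(\xi/s(t))$, where we may normalize
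$s'=s^{2\lambda}$. As in \cite{FL1,NV}, the equation for $g$ is understood in the
integrated form
\begin{equation}\label{geq}
x^2g(x)=\int_0^x dy\int_{x-y}^\infty dz\,yK(y,z)g(y)g(z)\,,
\end{equation}
which identifies $x^2g(x)$ with the flux of mass through the size $x$. We write
$g(x)=h_\lambda x^{-(1+2\lambda)}h(x)$, where
\begin{equation}\label{hlambda}
h_\lambda^{-1}=\int_0^1dy\,y^{-2\lambda}\int_{1-y}^\infty dz\,K(y,z)z^{-(1+2\lambda)}\,.
\end{equation}
Then \eqref{geq} reads
\begin{equation}\label{heq}
h(x)=h_\lambda x^{2\lambda-1}\int_0^x dy\,y^{-2\lambda}h(y)
\int_{x-y}^\infty dz\,K(y,z)z^{-(1+2\lambda)}h(z)\,.
\end{equation}

\begin{theorem}[Niethammer and Vel\'azquez \cite{NV}]\label{T.main}
Let $K$ satisfy \eqref{K1}--\eqref{K3}. There are positive constants $M$ and $m$,
depending only on $\lambda,\alpha,k_0$ and $K_0$, such that every measurable
function $h:(0,\infty)\to(0,\infty)$ that solves \eqref{heq} almost everywhere
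satisfies
\begin{equation}\label{upper}
\sup_{x>0}h(x)\le M
\end{equation}
and
\begin{equation}\label{lower}
\liminf_{x\to0}h(x)\ge m\,.
\end{equation}
\end{theorem}

Here the null set on which \eqref{heq} fails is necessarily disregarded. No
regularity, integrability or decay of $h$ is assumed.

We take two ideas from \cite{NV}. One is the bound on averages of $h$, with its
proof by cancellation (Lemma~2.1 there). The other is a one-sided growth
estimate, obtained by splitting the flux integral and using monotonicity
(Lemma~3.1 there). In \cite{NV} the growth estimate relies on the upper bound,
which has a separate proof. We obtain it from the averages alone, by treating
\eqref{heq} as a linear Volterra equation for the flux and applying the classical
iteration for weakly singular kernels (compare \cite[Lemma~7.1.1]{He}). The upper
bound is then immediate. For the lower bound, \cite{NV} propagates smallness of
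$h$ in small steps by means of a stability lemma (Lemma~3.2 there). We replace
this by an observation about a single point: $h$ cannot be small at a point where
the flux is comparable to its largest earlier value.

\begin{remark}
Lemma numbers for \cite{NV} refer to the arXiv version. Our argument also settles
two details in that text. The proof of its Lemma~2.2 uses a bound on averages of
$h$ over the short intervals $(x-2^{-n}x,\,x-2^{-n-1}x)$, which the bound on
averages over $(R/2,R)$ does not by itself provide. Its Lemma~3.4 concludes that
$\liminf_{x\to0}h(x)>0$, without showing that the bound is independent of $h$.
\end{remark}

\section{The upper bound}
\label{S.upper}

Throughout, constants depend only on $\lambda,\alpha,k_0$ and $K_0$. We redefine
$h$ on a null set so that \eqref{heq} holds for every $x>0$, allowing the value
$+\infty$ for the moment. By \eqref{K1} and \eqref{K3}, $h$ remains positive. By
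\eqref{K1}, the function $h(R\,\cdot)$ is again a solution for every $R>0$, so
each estimate needs to be checked at one scale only.

Assumption \eqref{K2} can be written as
\begin{equation}\label{Wdef}
y^{-1}K(y,z)z^{-(1+2\lambda)}\le W(y,z):=
K_0\big(y^{\alpha-1}z^{-1-\alpha}+y^{\beta-1}z^{-1-\beta}\big)\,,
\end{equation}
and we have
\begin{equation}\label{Wint}
I:=\int_0^1dy\int_{1-y}^\infty dz\,W(y,z)
=K_0\int_0^1dy\,\Big(\frac{y^{\alpha-1}}{\alpha(1{-}y)^{\alpha}}
+\frac{y^{\beta-1}}{\beta(1{-}y)^{\beta}}\Big)<\infty\,.
\end{equation}
In particular $h_\lambda^{-1}\le I$. Restricting \eqref{hlambda} to $[1/2,1]^2$
gives $h_\lambda^{-1}\ge k_0/4$. Hence $h_\lambda$ is bounded above and below by
positive constants.

\begin{lemma}\label{L.average}
There is a constant $C_0$ such that $\int_R^{2R}dx\,h(x)\le C_0R$ for all $R>0$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1/4$. Let $A$ and $B$ be the integrals of $h$ over
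$(1/4,1/2)$ and $(1/2,3/4)$ respectively. If $y$ lies in the first interval and
$x,z$ lie in the second, then $y<x<y+z$. Therefore \eqref{heq} and \eqref{K3}
give
\[
h(x)\ge h_\lambda k_0AB\qquad\mbox{for }x\in(1/2,3/4)\,.
\]
Since $h$ is finite almost everywhere and $A,B>0$, both $A$ and $B$ are finite.
Integrating in $x$ and dividing by $B$, we obtain $A\le4/(h_\lambda k_0)$.
\end{proof}

We now introduce the normalized flux $j$ and a coefficient $a$ by
\[
j(x)=x^{1-2\lambda}h(x)\,,\qquad
a(y,s)=h_\lambda\,y^{-1}\int_s^\infty dz\,K(y,z)z^{-(1+2\lambda)}h(z)\,.
\]
The function $a$ is nonincreasing in $s$, and \eqref{heq} takes the form
\begin{equation}\label{volterra}
j(x)=\int_0^x dy\,a(y,x{-}y)\,j(y)\,.
\end{equation}
Replacing $h$ by $h(R\,\cdot)$ replaces $j$ by a constant multiple of
$j(R\,\cdot)$.

\begin{lemma}\label{L.growth}
There is a constant $\Lambda>1$ such that
\begin{equation}\label{doubling}
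j(x)\le\Lambda j(r)\qquad\mbox{for }0<r\le x\le2r\,.
\end{equation}
Consequently, with $D=\log_2\Lambda$,
\begin{equation}\label{growth}
h(x)\le\Lambda\,(x/r)^D\,h(r)\qquad\mbox{for }0<r\le x\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $j(1)<\infty$. For $\nu\in\{\alpha,\beta\}$,
Lemma~\ref{L.average} yields
\[
\int_s^\infty dz\,z^{-1-\nu}h(z)\le C_0\sum_{n=0}^\infty(2^ns)^{-\nu}
=\frac{C_0\,s^{-\nu}}{1-2^{-\nu}}\,.
\]
In view of \eqref{Wdef} and $\alpha\le\beta<1/2$, it follows that
$a(y,s)\le C_1s^{-1/2}$ for $y\ge1$ and $0<s\le1$.

Let $x\in[1,2]$ and split \eqref{volterra} at $y=1$. For $y<1$ we have
$a(y,x{-}y)\le a(y,1{-}y)$, so this part of the integral is at most $j(1)$. Thus
\[
j(x)\le j(1)+C_1\int_1^x dy\,(x{-}y)^{-1/2}j(y)\,.
\]
We insert this inequality into its own right-hand side. Since
$\int_w^xdy\,(x{-}y)^{-1/2}(y{-}w)^{-1/2}=\pi$, the result is
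\[
j(x)\le(1+2C_1)\,j(1)+\pi C_1^2\int_1^x dw\,j(w)\,.
\]
By Lemma~\ref{L.average}, $j$ is integrable on $(1,2)$. Gronwall's lemma
therefore gives \eqref{doubling} with $\Lambda=(1+2C_1)e^{\pi C_1^2}$. Iterating
\eqref{doubling}, we get $j(x)\le\Lambda x^Dj(1)$ for all $x\ge1$. This implies
\eqref{growth}, because $h(x)\le j(x)$ for $x\geq 1$ and $h(1)=j(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
By \eqref{growth}, $h(x)\le\Lambda^2h(r)$ for all $r\in(x/2,x)$. Averaging over
$r$ and using Lemma~\ref{L.average}, we find $h(x)\le M:=\Lambda^2C_0$.
\end{proof}

\section{The lower bound}
\label{S.lower}

We first bound $h$ from below at the points where $j$ attains its running maximum
up to the factor $\Lambda$.

\begin{lemma}\label{L.record}
There is a constant $c>0$ such that $h(x)\ge c$ at every point $x>0$ for which
\begin{equation}\label{record}
j(y)\le\Lambda j(x)\qquad\mbox{for all }y\in(0,x]\,.
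\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. Put $\eps=h(1)=j(1)\in(0,M]$. Using \eqref{record}
for $z\le1$, \eqref{growth} for $z\ge1$, and \eqref{upper}, we have
\[
h(z)\le\min\big\{M,\,\Lambda\eps(z^{-1}+z^D)\big\}\qquad\mbox{for all }z>0\,.
\]
On the other hand, \eqref{volterra} and \eqref{record} give
$\eps\le\Lambda\eps\int_0^1dy\,a(y,1{-}y)$. Dividing by $\eps$ and recalling
\eqref{Wdef} and $h_\lambda\le4/k_0$, we arrive at
\[
1\le\frac{4\Lambda}{k_0}\int_0^1dy\int_{1-y}^\infty dz\,W(y,z)
\min\big\{M,\,\Lambda\eps(z^{-1}+z^D)\big\}\,.
\]
The right-hand side depends only on $\eps$ and on $\lambda,\alpha,k_0,K_0$. By
\eqref{Wint} and dominated convergence it tends to zero as $\eps\to0$. Hence
$\eps\ge c$ for some constant $c>0$.
\end{proof}

It remains to find such a point within a bounded factor to the right of each
small $r$.

\begin{proof}[Proof of \eqref{lower}]
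Let $r>0$ be so small that $T:=Mr^{1-2\lambda}$ satisfies
\begin{equation}\label{small}
\Lambda T<\sup_{y>0}j(y)\,.
\end{equation}
By \eqref{upper}, $j\le T$ on $(0,r]$. If we had $j(2^nr)\le T$ for all $n\ge1$,
then \eqref{doubling} would give $j\le\Lambda T$ everywhere, contrary to
\eqref{small}. So let $x$ be the first of the points $2r,4r,8r,\dots$ at which
$j$ exceeds $T$. Again by \eqref{doubling},
\[
j(y)\le\Lambda T<\Lambda j(x)\qquad\mbox{for all }y\in(0,x]\,.
\]
Lemma~\ref{L.record} now gives $h(x)\ge c$. Consequently
\[
c\,x^{1-2\lambda}\le j(x)\le\Lambda T=\Lambda Mr^{1-2\lambda}\,,
\]
that is, $x/r\le L:=(\Lambda M/c)^{1/(1-2\lambda)}$. From \eqref{growth} we
conclude that
\[
h(r)\ge\frac{h(x)}{\Lambda L^D}\ge\frac{c}{\Lambda L^D}=:m\,.
\]
This holds for every $r$ satisfying \eqref{small}, which completes the proof of
Theorem~\ref{T.main}.
\end{proof}

\begin{remark}
Neither the symmetry nor the differentiability of $K$ was used. Condition
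\eqref{small} also gives an explicit interval on which $h\ge m$. In particular,
if the flux $x^2g(x)$ is unbounded, then $m\le h\le M$ on all of $(0,\infty)$.
\end{remark}

\end{document}
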